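\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\pO}{\mathsf{O}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\pJ}{\mathsf{J}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pI}{\mathsf{I}}
\newcommand{\pT}{\mathsf{T}}
\newcommand{\coin}{\mathord{?}}
\newcommand{\op}[1]{\textsc{#1}}

\title{Playing Tetris Forever is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the computational complexity of surviving forever in Tetris when the pieces repeat.
Given a board and a periodic sequence of tetrominoes, deciding whether the player can avoid ever losing is PSPACE-complete.
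If one piece in each period is chosen by a coin flip between $\pS$ and $\pZ$, the problem becomes EXPTIME-complete, even under the promise that the best probability of surviving forever is either $0$ or $1$.
This version of Tetris therefore has no polynomial-time algorithm, without any complexity-theoretic assumption.
Both results hold for every fixed board height $h\geq 2$, including the standard height $20$, and for every rotation system, including hard drops only.
With two rows they also hold from an empty board, if the periodic sequence may be preceded by a finite one.
On that board, clearing is PSPACE-complete for finite sequences in which one block is repeated a number of times written in binary.
The proofs turn line clears into a rewritable memory.
\end{abstract}

\section{Introduction}

In Tetris, a player receives tetrominoes ($\pI,\pO,\pT,\pS,\pZ,\pJ,\pL$) one at a time and steers each into a rectangular board, where it falls until it locks.
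Full rows disappear, and the game ends when the stack overflows.
The supply of pieces never runs out, so the closest thing to winning is to play forever.

The complexity of Tetris has mostly been studied for a \emph{finite} sequence of pieces that is listed in advance.
The usual objectives are \defn{survival} (place all the pieces) and \defn{clearing} (also leave the board empty).
Breukelaar et al.~\cite{BDH04} proved both NP-complete.
Hardness persists for other polyomino sizes~\cite{DDE17}, with $8$ columns or $4$ rows~\cite{ACD20}, and, for clearing, with any two piece types~\cite{MIT24}.
The MIT Hardness Group~\cite{MIT26} showed that any one type other than $\pO$ suffices under the Super Rotation System.
Ishibashi, Yoshinaka, and Shinohara~\cite{IYS26} added survival with $\pO$ pieces.
All of these decision problems lie in NP, because the input lists every piece of the game.

The question of endless play is older.
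Brzustowski~\cite{Brz92} gave strategies that last forever for several small sets of pieces, and showed that an adaptive adversary wins using $\pS$ and $\pZ$.
Burgiel~\cite{Bur97} showed that the periodic sequence $\pS\pZ\pS\pZ\cdots$ forces a loss at width $10$.
Hoogeboom and Kosters~\cite{HK04} proved undecidability for a variant in which a finite automaton dictates each piece together with its position and orientation, so that the player has no moves to make.
The MIT Hardness Group~\cite{MIT26} gave algorithms for infinite supplies of dominoes and, on boards with room at the top, of $1\times k$ pieces.
They closed by asking how the complexity changes when the supply of one tetromino is infinite.
Asif et al.~\cite{ACD20} asked about the effect of randomness.
How hard is it to tell whether a game of Tetris can go on forever?

\subsection{Our Results}

We answer this question for repeating piece sequences, where the period is part of the input.
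For every fixed height $h\geq 2$, we prove the following (Theorems~\ref{thm:two} and~\ref{thm:tall}).
\begin{itemize}
\item Deciding whether the player can survive a periodic sequence forever is \textbf{PSPACE-complete}.
\item If a single piece of each period is a fair coin flip between $\pS$ and $\pZ$, deciding whether the player can survive forever with probability $1$ is \textbf{EXPTIME-complete}.
It remains hard when, in the negative case, every strategy loses with probability $1$.
\end{itemize}
By the time hierarchy theorem, there is an $\varepsilon>0$ such that no algorithm solves the second problem in time $2^{|x|^{\varepsilon}}$ on all inputs $x$.
Unlike NP-hardness, this rules out efficient algorithms unconditionally.

For $h=2$, both results hold when the board starts empty and the sequence has a finite prefix (Theorem~\ref{thm:empty}).
We also obtain PSPACE-completeness of clearing for compressed finite sequences (Theorem~\ref{thm:clear}).

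None of the results depends on how pieces rotate.
Our winning strategies use only hard drops.
Our impossibility proofs apply even to a player who may put each piece on any empty cells of the right shape, whether or not the piece could get there.
The piece types we use are $\pO,\pS,\pZ,\pJ,\pL$.

The reductions cited above use each part of the board once.
An endless game needs a memory that outlives every row in which it is stored, and a way to keep the player from tampering with it.
We get both from boards of odd width with two usable rows.
There, $\pO$ pieces copy a pattern from each row to the next, but no row can be completed without a $\pJ$ or an $\pL$.
If these two types arrive just often enough, the player has to simulate a small machine that moves stones on a tape, and we program this machine to evaluate a circuit over and over.
Counting cells column by column to constrain endless play goes back to Brzustowski and Burgiel~\cite{Brz92,Bur97}.
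That periodic versions of NP-complete problems tend to be PSPACE-complete was observed by Orlin~\cite{Orl81}.

\subsection{Outline}

Section~\ref{sec:rules} fixes the rules and defines our problems.
Section~\ref{sec:circuit} describes the circuit games that we reduce from.
Section~\ref{sec:machine} shows that two-row Tetris simulates the stone machine, and Section~\ref{sec:two} programs this machine to prove the main results for two rows.
Section~\ref{sec:tall} extends them to every height.
Section~\ref{sec:empty} treats empty boards and clearing.

\section{Rules and Problems}\label{sec:rules}

\subsection{Rules}

The board has $h$ rows and $w$ columns, and each cell is filled or empty.
Columns are numbered $1,\dots,w$ from the left.
Each piece appears above the board.
As in~\cite{ACD20,MIT26,IYS26}, the player loses if a piece locks with any cell above the top row.
Otherwise all full rows are then removed, and the rows above them move down.
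The player sees the current piece and the next $k$ pieces, for any fixed $k\geq 0$, and has no hold feature.

A \defn{hard drop} chooses an orientation and a horizontal position above the board, and lets the piece fall straight down.
We make only two assumptions about movement: all hard drops are allowed, and the set of positions where a piece can lock is computable in polynomial time.
The second assumption is needed only for upper bounds.

\subsection{Repeating Sequences}

\begin{problem}[\textbf{Periodic Tetris}]
Given a board and a nonempty word $v$ of piece types, determine whether the player can place the infinite sequence $vvv\cdots$ without ever losing.
\end{problem}

\begin{problem}[\textbf{One-Coin Tetris}]
The input is as above, except that one letter of $v$ is the symbol $\coin$.
Each occurrence of $\coin$ in $vvv\cdots$ is independently $\pS$ or $\pZ$ with probability $1/2$.
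Determine whether some strategy avoids losing forever with probability $1$.
\end{problem}

Any loss happens after finitely many coin flips, and so has positive probability.
Thus One-Coin Tetris also asks whether the player survives when an adversary controls the coin.

\begin{lemma}\label{lem:upper}
Periodic Tetris is in PSPACE and One-Coin Tetris is in EXPTIME.
The same holds if a finite word $u$ is dealt before $vvv\cdots$.
\end{lemma}
\begin{proof}
A state consists of the board, the current position in $u$ or $v$, and the visible coin flips.
It has polynomial size, and its successors can be listed in polynomial time.
Without the coin, the player survives if and only if a cycle of states is reachable, which is decidable in polynomial space by Savitch's theorem~\cite{Sav70}.
With the coin, we list all states and repeatedly delete those in which every move may lead to a loss or to a deleted state.
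The player survives exactly from the states that remain.
\end{proof}

\section{Circuit Games}\label{sec:circuit}

\begin{problem}[\textbf{Circuit Game}]
We are given a state $s\in\{0,1\}^q$ and a Boolean circuit $F$ with inputs $(s,b,c)$ and outputs $(s',\mathit{ok})$, where $s'\in\{0,1\}^q$ and $b,c,\mathit{ok}$ are bits.
In each round, a dealer announces $b$, the player then chooses $c$, and $s$ is replaced by $s'$.
The player loses if $\mathit{ok}=0$.
Determine whether the player has a strategy that never loses.
\end{problem}

We use the theorem of Chandra, Kozen, and Stockmeyer~\cite{CKS81} that EXPTIME is the class of languages accepted by alternating Turing machines in polynomial space.

\begin{lemma}\label{lem:circuit}
\begin{enumerate}
\item[(a)] Every language in EXPTIME reduces in polynomial time to Circuit Game so that, in no-instances, every strategy loses with probability $1$ when the bits $b$ are fair coin flips.
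\item[(b)] Every language in PSPACE reduces in polynomial time to Circuit Game so that $F$ ignores $b$ and $c$, and no-instances are lost within $2^q$ rounds.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a polynomial-space alternating machine that branches at most two ways and, using a step counter, halts on every path.
Let $s$ encode its configuration.
The circuit performs one step, using $b$ at universal branches and $c$ at existential ones.
In an accepting configuration it returns to the initial configuration, and in a rejecting one it outputs $\mathit{ok}=0$.

If the machine accepts, the player never loses.
Otherwise, from the initial configuration, the dealer can force rejection within $2^q$ rounds.
Coin flips agree with the dealer's strategy with probability at least $2^{-2^q}$, whatever the player does.
An endless game returns to the initial configuration infinitely often, so it has probability $0$.

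For (b), apply the same construction to a deterministic machine.
\end{proof}

We may assume that each gate of $F$ computes some function of two distinct wires, and that each output is a gate of its own.

\section{Two-Row Tetris and the Stone Machine}\label{sec:machine}

In this section the board has two rows and $w=2n+1$ columns.

\subsection{The Stone Machine}

The \defn{stone machine} has a tape of $n$ \defn{lanes}, numbered $1,\dots,n$.
Each lane is free or holds one \defn{stone}.
If there are $N$ stones, we number them $1,\dots,N$ from the left, and call these numbers their \defn{ranks}.
\defn{Gap $i$} is the possibly empty set of free lanes between stones $i$ and $i+1$.
Gap $0$ lies left of all stones and gap $N$ lies right of them.

A \defn{configuration} $(X,\ell)$ consists of the set $X$ of occupied lanes and a \defn{head} position $\ell\in\{0,\dots,N\}$.
Stones $1,\dots,\ell$ are left of the head, and the others are right of it.
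The head is \defn{home} if $\ell=0$.

A \defn{program} consists of an initial configuration with $\beta_0$ stones and a finite or infinite sequence of \defn{steps} $(P_j,\beta_j,\sigma_j)$, for $j=1,2,\dots$.
Here $P_j\in\{\pJ,\pL\}$, the \defn{bound} $\beta_j$ is an integer with $0\leq\beta_j\leq n$ and $|\beta_j-\beta_{j-1}|=1$, and $\sigma_j$ is a word over $\{\pS,\pZ\}$ of length at most $\beta_j$.
The player executes step $j$ by making an edit and then a jump.

\begin{description}
\item[Edit.]
If $P_j=\pJ$, the player either adds a stone in any lane of gap $\ell$, as the nearest stone right of the head, or removes the nearest stone left of the head.
If $P_j=\pL$, the player either adds a stone in any lane of gap $\ell$, as the nearest stone left of the head, or removes the nearest stone right of the head.
As an exception, if the tape has no stones, the new stone may go on either side of the head.
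After the edit there must be at most $\beta_j$ stones.

\item[Jump.]
The head passes over exactly $|\sigma_j|$ stones, either all to its left or all to its right.
The player distributes the letters of $\sigma_j$ among these stones.
In a rightward jump, a stone given $\pZ$ stays in its lane and a stone given $\pS$ moves one lane right.
In a leftward jump, a stone given $\pS$ stays in its lane and a stone given $\pZ$ moves one lane left.
The stones must stay on the tape, in distinct lanes and in the same order.
\end{description}

A \defn{run} is a legal execution of the steps in order.
We write $N_j$ for the number of stones after step $j$; note that $N_j\equiv\beta_j\pmod 2$.
A run is \defn{tidy} if it never uses the exception, always has $N_j\geq\beta_j-2$, and makes only jumps of the following kinds:
\begin{enumerate}
\item a rightward jump in which all letters are $\pZ$;
\item a leftward jump in which all letters are $\pS$;
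\item a rightward jump with $\sigma_j=\pZ\pZ\coin$ over stones in lanes $\lambda,\lambda+1,\lambda+3$, where the last letter, be it $\pS$ or $\pZ$, goes to the middle stone.
\end{enumerate}
Jumps of the first two kinds move no stones.

\subsection{The Board and the Piece Sequence}

A \defn{domino} is a pair of horizontally adjacent cells.
Two dominoes belong to lane $\lambda$: the \defn{left-aligned} one in columns $2\lambda-1,2\lambda$, and the \defn{right-aligned} one in columns $2\lambda,2\lambda+1$.
The \defn{picture} of a configuration is the row containing the left-aligned domino of each stone left of the head and the right-aligned domino of each stone right of it.

Given a program, we start with the picture of its initial configuration in the lower row, and an empty upper row.
For step $j$ we deal the pieces
\begin{equation}\label{eq:word}
\pO^{\,n-\max(\beta_{j-1},\beta_j)}\;P_j\;Q_j,
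\qquad\text{where}\quad
Q_j=\begin{cases}
\sigma_j & \text{if } |\sigma_j|=\beta_j,\\
\pO\,\sigma_j\,\pO^{\,\beta_j-|\sigma_j|-1} & \text{otherwise.}
\end{cases}
\end{equation}
Figure~\ref{fig:step} shows an example.
Since $|Q_j|=\beta_j$ and $\max(\beta_{j-1},\beta_j)=(\beta_{j-1}+\beta_j+1)/2$, induction on $j$ shows that the initial cells and the pieces dealt before $P_j$ together amount to
\begin{equation}\label{eq:cells}
2(j-1)w+4n-2-2\beta_j \quad\text{cells.}
\end{equation}

\begin{figure}[ht]
\centering
\ttfamily
\begin{tabular}{cccc}
........... & ....LOO..OO & OOOO..ZZ... & ........... \\
xx.....xx.. & xxLLLOOxxOO & OOOOxxxZZxx & xxxx..xx... \\[2pt]
\textrm{(a)} & \textrm{(b)} & \textrm{(c)} & \textrm{(d)}
\end{tabular}
\rmfamily
\caption{The step $(\pL,3,\pZ)$ with $n=5$, dealt as $\pO\pO\pL\pO\pZ\pO$.
Dots are empty cells and \texttt{x} marks older cells.
(a) There are stones in lanes $1$ and $4$, with the head between them.
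(b) The $\pL$ adds a stone in lane $2$, and the lower row clears.
(c) The next three pieces copy the stones, and the lower row clears again.
(d) The head has jumped over lane $4$.}
\label{fig:step}
\end{figure}

\subsection{Correctness}

We first show that the player has no way to survive other than running the program.

\begin{lemma}\label{lem:sound}
Suppose that the player places all pieces up to and including $P_{t+2}$ on empty cells of the board.
Then these placements define a run of the first $t$ steps.
The configuration after step $j$ of this run is determined by the placements made before $P_{j+1}$.
\end{lemma}
\begin{proof}
Every piece must lie flat and meet both rows.
An $\pO$, $\pS$, or $\pZ$ adds one domino to each row.
The upper domino is directly above the lower one for $\pO$, shifted one cell right for $\pS$, and shifted one cell left for $\pZ$.
A $\pJ$ or $\pL$ consists of one full column, its \defn{stem}, and one domino next to the stem.
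For $\pJ$ this domino is at the lower right or the upper left.
For $\pL$ it is at the lower left or the upper right.
We keep track of the identity of each row as it moves down.

\emph{Rows come in pairs.}
Consider the moment before $P_j$ is placed, where $j\leq t+2$.
If fewer than $2(j-1)$ rows have been cleared, then by~\eqref{eq:cells} and $\beta_j\leq n$ the board has at least $w+2n-2=2w-3$ filled cells, and $P_j$ does not fit.
On the other hand, a full row has odd length, so it contains a stem cell, and only $2(j-1)$ stem cells have been placed.
Hence exactly $2(j-1)$ rows have been cleared, each contained exactly one stem cell, and no stem cell remains on the board.

Let $A_j$ and $B_j$ be the lower and upper rows when $P_j$ is placed, and call them \defn{pair $j$}.
For $j\leq t+1$, we have shown that both are cleared before $P_{j+1}$ is placed, and that neither meets another stem.
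An $\pO$, $\pS$, or $\pZ$ is \defn{inner} if it meets both rows of one pair.
Otherwise it is a \defn{carrier}: it is placed when just one row of some pair $j$ remains, with its lower domino in that row and its upper domino in $A_{j+1}$.

\emph{Alignment.}
Let $j\leq t+1$.
Each row of pair $j$ ends up tiled by dominoes and one stem cell.
So the stem lies in an odd column $2\mu+1$, and each row has one domino in each lane, left-aligned in lanes up to $\mu$ and right-aligned in the others.
The two dominoes of an inner piece share a column, so they lie on the same side of the stem and have the same alignment.
Thus every inner piece is an $\pO$.

It also follows that the dominoes put into $A_j$ by carriers form the picture of a configuration, whose head is at the stem.
We take this to be the configuration after step $j-1$.
(For $j=1$ we use the initial dominoes.)
It remains to check that consecutive configurations are related by an edit and a jump.

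\emph{The edit.}
Let $j\leq t$, and let $X$ be the set of stones after step $j-1$.
Let $Y$ be the set of lanes of the inner pieces of pair $j$, and let $e$ be the lane of the domino of $P_j$.
When the first row of the pair becomes full, $A_j$ contains the lanes $X\cup Y$ and $B_j$ contains the lanes $Y$, and one of the two also contains $e$.
There are three cases.
\begin{itemize}
\item If $e$ is in $A_j$, then $A_j$ is full first and $B_j$ lacks exactly the lanes $X\cup\{e\}$.
Here $e=\mu+1$ for $\pJ$ and $e=\mu$ for $\pL$, so this is a legal addition.
\item If $e$ is in $B_j$ and $X\neq\emptyset$, then $A_j$ has at least as many lanes as $B_j$, so $A_j$ is full.
Since $e\notin Y$, we get $e\in X$, and $B_j$ lacks exactly $X\setminus\{e\}$.
Here $e=\mu$ for $\pJ$ and $e=\mu+1$ for $\pL$, so this is a legal removal.
\item If $e$ is in $B_j$ and $X=\emptyset$, then $B_j$ is full first and $A_j$ lacks only $e$.
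This is the exception for an empty tape.
\end{itemize}
In every case, the missing dominoes form the picture of the edited configuration.

To check the bound, let $a$ be the number of inner pieces of pair $j$ placed before $P_j$.
By~\eqref{eq:cells}, $2N_{j-1}+4a=4n-2-2\beta_j$, so $a=n-(N_{j-1}+\beta_j+1)/2$.
Just after $P_j$ is placed, the fuller row has $a+\max(N_{j-1},N_j)=a+(N_{j-1}+N_j+1)/2$ dominoes.
This number is at most $n$, which says exactly that $N_j\leq\beta_j$.

\emph{The jump.}
Each missing domino is now filled by one carrier, which copies it into $A_{j+1}$.
The letters of $\sigma_j$ arrive between $P_j$ and $P_{j+1}$ and cannot be inner, so they are exactly the carriers here that are not $\pO$ pieces.
The copies are disjoint and are shifted by at most one cell, so their order is preserved.
A copy changes alignment exactly when its carrier is an $\pS$ or a $\pZ$.
Both before and after copying, the left-aligned dominoes precede the right-aligned ones.
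Hence the shifted dominoes are $|\sigma_j|$ consecutive ones next to the head, all on one side of it.

A right-aligned domino stays in its lane when shifted left, and enters the next lane when shifted right.
A left-aligned domino stays in its lane when shifted right, and enters the previous lane when shifted left.
This is the rule for a jump.
\end{proof}

\begin{lemma}\label{lem:complete}
Every tidy run can be played using hard drops.
The player needs to choose the edit of a step only after the previous jump, and needs to know the value of a $\coin$ only when that piece arrives.
\end{lemma}
\begin{proof}
Let $d_j=(\beta_j-N_j)/2\in\{0,1\}$.
We show by induction that, when all but the last $d_j$ pieces of step $j$ have been placed, the lower row is the picture of the current configuration, the upper row is empty, and those $d_j$ pieces are $\pO$ pieces.

Let $X$ be the set of stones before step $j$, and let $e$ be the lane that its edit changes.
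Reserve the position of $P_j$ that realizes this edit, as in the previous proof, with its domino in the lower row for an addition and in the upper row for a removal.
The number of lanes outside $X\cup\{e\}$ is
\[
n-\max(N_{j-1},N_j)=d_{j-1}+\bigl(n-\max(\beta_{j-1},\beta_j)\bigr)+d_j.
\]
Fill these lanes with the $\pO$ pieces that come before $P_j$ and the first $d_j$ pieces after it, aligning them with the stem.
(If $d_j=1$, then $|\sigma_j|\leq N_j<\beta_j$, so $Q_j$ starts with an $\pO$.)
Each $\pO$ drops into two empty columns.
The piece $P_j$ drops into three empty columns, or into one empty column with its domino resting on the stone being removed.
The last of these pieces completes the lower row.

The row that remains lacks the $N_j$ dominoes of the edited configuration; if $N_j=0$, it clears too.
The next $N_j$ pieces include all of $\sigma_j$.
Drop the $\pO$ pieces onto the stones that the head does not pass.
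For a jump of the first kind, drop the $\pZ$ pieces from left to right.
Each one falls into two empty columns, and its overhang rests on a cell that was filled already or by the previous $\pZ$.
A jump of the second kind is the mirror image.

For the third kind, drop the two $\pZ$ pieces onto lanes $\lambda$ and $\lambda+3$.
Columns $2\lambda+2$ and $2\lambda+3$ are then still empty, while columns $2\lambda+1$ and $2\lambda+4$ have only their lower cell filled.
So either an $\pS$ or a $\pZ$ can be dropped onto lane $\lambda+1$.

These $N_j$ pieces complete the row and leave the picture of the new configuration.
The remaining $\beta_j-d_j-N_j=d_j$ pieces of $Q_j$ are $\pO$ pieces.
\end{proof}

\section{Survival with Two Rows}\label{sec:two}

\begin{theorem}\label{thm:two}
On boards with two rows, Periodic Tetris is PSPACE-complete and One-Coin Tetris is EXPTIME-complete.
The latter is EXPTIME-hard even under the promise that either some strategy always survives or every strategy loses with probability $1$.
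\end{theorem}

We reduce from Circuit Game by writing a stone machine program for one round of the game.

\subsection{General Structure}

The program uses $m\geq 8$ one-bit \defn{registers}.
From left to right, the tape consists of:
\begin{itemize}
\item a \defn{left zone} of $5m+1$ lanes;
\item registers $1,\dots,m$, of three lanes each;
\item one lane holding a final \defn{post};
\item a \defn{right zone} of at least $4$ lanes.
\end{itemize}
The first lane of each register holds a stone, its post.
One of its other two lanes holds another stone, its \defn{slider}.
The register has value $0$ if the slider is in the second lane, and value $1$ if it is in the third.

Let $p$ be the number of stones in the left zone.
Then the post of register $i$ has rank $p+2i-1$, and its slider has rank $p+2i$.
A configuration is \defn{standard} if it has this layout, the head is home, $p$ equals $p_0=4m$, the right zone has two stones, and registers $1,2,3$ have values $0,1,0$.
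A standard configuration has $N=6m+3$ stones.

The positions of the stones within the two zones will not matter, provided there is room when a stone must be added.
Whenever we say that the player \emph{can} do something, we assume that the player keeps these stones packed against the outermost posts, and then there is always room.

\subsection{Gadgets}

Each gadget is a short list of steps.
It starts and ends with the head home, with exactly $N$ stones, and with bound $N$.
All complete runs of our gadgets are tidy.

\subsubsection{Moving a stone}

For $N/2<i\leq N$, we define three gadgets.
\[
\begin{array}{lll}
\toprule
\text{Gadget} & \text{First step} & \text{Second step}\\
\midrule
\op{Pull}(i) & (\pJ,\,N+1,\,\pZ^{i}) & (\pL,\,N,\,\pS^{i})\\
\op{Push}(i) & (\pL,\,N-1,\,\pZ^{i-1}) & (\pL,\,N,\,\pS^{i})\\
\op{Either}(i) & (\pL,\,N+1,\,\pZ^{i-1}) & (\pL,\,N,\,\pS^{i})\\
\bottomrule
\end{array}
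\]

\begin{lemma}\label{lem:move}
In terms of the ranks at the start of the gadget:
\begin{itemize}
\item $\op{Pull}(i)$ adds a stone in a lane of gap $0$ and removes stone $i$;
\item $\op{Push}(i)$ removes stone $1$ and adds a stone in a lane of gap $i$;
\item $\op{Either}(i)$ does one of these two things.
\end{itemize}
The player chooses the lane, and for $\op{Either}$ also the alternative.
No other runs exist.
\end{lemma}
\begin{proof}
After the first edit, at most one stone is left of the head, so the first jump goes right.

In $\op{Pull}$, the first edit must be an addition, since no stone is left of the head.
In $\op{Push}$, the bound forces a removal.
In $\op{Either}$, both are allowed.

If the first edit is an addition, the jump brings the head to $\ell=i$, just left of the old stone $i$.
The bound forces the second edit to remove that stone.

If the first edit is a removal, the jump brings the head to $\ell=i-1$, in the old gap $i$.
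A second removal would leave $i-1$ stones on the left and fewer than $i$ on the right, so the second jump would be impossible.
Hence the second edit adds a stone in that gap, and $\ell=i$.

In both cases $N-i<i$ stones are right of the head, so the second jump goes left and ends at home.
\end{proof}

\subsubsection{Reading and writing}

Running $\op{Push}(i)$ and then $\op{Pull}(i)$ adds a stone to gap $i$ and takes the same stone out again.
This is possible exactly when gap $i$ is nonempty, and it changes nothing outside the left zone.
Running $\op{Pull}(i)$ and then $\op{Push}(i)$ instead lets the player put stone $i$ anywhere between its two neighbors.

For an \defn{offset} $\pi$, a register $i$, and a bit $y$, define
\begin{align*}
\op{Test}_\pi(i,y)&=\op{Push}(\pi+2i-y),\ \op{Pull}(\pi+2i-y),\\
\op{Guess}_\pi(i)&=\op{Pull}(\pi+2i),\ \op{Push}(\pi+2i),\\
\op{Set}_\pi(i,y)&=\op{Guess}_\pi(i),\ \op{Test}_\pi(i,y).
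\end{align*}
We use only $\pi=p_0$ and $\pi=p_0+1$, and omit the subscript in the first case.
All ranks involved exceed $4m>N/2$, so Lemma~\ref{lem:move} applies.

Suppose that $p=\pi$.
Then $\op{Test}$ has a run exactly when register $i$ has value $y$, $\op{Guess}$ lets the player choose the value of register $i$, and $\op{Set}$ forces that value to become $y$.
If instead $p=\pi-2$, the same gadgets act on register $i+1$, and if $p=\pi+2$, they act on register $i-1$.
This shift is our source of branching.

\subsubsection{Optional commands and gates}

We store variables in the even registers $4,6,\dots,m-1$, with $m$ odd.
The register after a variable is its \defn{shadow}, and holds no lasting information.
A \defn{command} consists of tests on distinct variables, followed by assignments of constants to variables.
The gadget $\op{Maybe}$ for a command has five parts.
\begin{enumerate}
\item $\op{Set}$ the shadow of each tested variable to the value being tested.
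\item Run $\op{Either}(N)$.
\item Run the tests and assignments of the command, using offset $p_0+1$.
\item Run $\op{Either}(N)$.
\item Run $\op{Test}(2,1)$.
\end{enumerate}

\begin{lemma}\label{lem:maybe}
Every run of $\op{Maybe}$ from a standard configuration ends in a standard configuration.
Either it leaves the variables unchanged, or the tests of the command hold and its assignments are made.
The player can always achieve the first outcome, and can achieve the second whenever the tests hold.
\end{lemma}
\begin{proof}
$\op{Either}(N)$ moves one stone from one zone to the other.
The right zone starts with two stones, so neither use of it disturbs a post.
After part~2 we have $p=p_0+1$ or $p=p_0-1$, as the player chooses.
In the first case, part~3 runs the command on the variables.
In the second, it runs the command on their shadows, where the tests succeed because of part~1.

After part~4 we have $p\in\{p_0-2,p_0,p_0+2\}$, and the player can make $p=p_0$.
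For the other two values, part~5 tests whether register $3$ or register $1$ has value $1$, and fails.
\end{proof}

Now let $x,y,z$ be distinct variables and let $g$ be any function of two bits.
To compute $z:=g(x,y)$, we use one more variable, a \defn{flag}.
First $\op{Set}$ the flag to $0$.
Then, for each $(\xi,\eta)\in\{0,1\}^2$, run $\op{Maybe}$ for the command
\[
\text{test } x=\xi \text{ and } y=\eta;\quad \text{assign } z:=g(\xi,\eta) \text{ and flag}:=1.
\]
Finally, $\op{Test}$ that the flag is $1$.
Only one of the four commands can take effect, and the final test forces it to.
So this \defn{gate gadget} always has a run, and every run computes $z$ correctly.

\subsubsection{The coin}

The coin gadget writes into register $6$, whose two neighbors are shadows.
It starts from a standard configuration with $\op{Set}(6,0)$ and $\op{Set}(7,0)$.
Let $\rho=p_0+10$ be the rank of the slider of register $5$.
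The gadget continues with the four steps
\[
(\pJ,\,N+1,\,\pZ^{\rho+1}),\quad
(\pJ,\,N,\,\pZ\pZ\coin),\quad
(\pL,\,N-1,\,\pS^{\rho+3}),\quad
(\pJ,\,N,\,\text{empty word}),
\]
and ends with $\op{Push}(\rho+1)$ and $\op{Push}(\rho+4)$.

\begin{lemma}\label{lem:coin}
The coin gadget has a run for either value of $\coin$.
Every run ends in a standard configuration in which register $6$ has value $1$ if $\coin=\pS$ and value $0$ if $\coin=\pZ$, and the other variables are unchanged.
\end{lemma}
\begin{proof}
The first step adds a stone to the left zone and puts the head just right of the slider of register $5$.
The bound forces the second edit to remove this slider, leaving $\ell=\rho$.
The third edit is also forced to be a removal, and does not change $\ell$.
If the second jump went left, then at the third jump both sides of the head would have fewer than $\rho+3$ stones, because $2\rho>N$.
So the second jump goes right.

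This jump passes the post of register $6$, its slider, and the post of register $7$.
Both registers have value $0$, so these stones are in lanes $\lambda,\lambda+1,\lambda+3$ for some $\lambda$, and lane $\lambda+4$ is occupied.
Only the middle stone has a free lane to its right.
Thus an $\pS$ must be given to it, which changes register $6$ to $1$, while three letters $\pZ$ move nothing.

The third step removes the slider of register $7$ and must jump left, to home.
The fourth adds another stone to the left zone.
Now the post of register $5$ has rank $\rho+1$, so the first $\op{Push}$ restores its slider.
After that the post of register $7$ has rank $\rho+4$, so the second $\op{Push}$ restores its slider too.
\end{proof}

\subsection{Putting It All Together}

Given an instance of Circuit Game, we use one variable for each input and each gate of $F$, and one for the flag.
The input $b$ is stored in register $6$.
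The initial configuration is standard, holds the initial state $s$, and has its zone stones packed against the posts.
The \defn{round program} is the following.
\begin{enumerate}
\item Run $\op{Test}(2,1)$ a total of $k+1$ times, where $k$ is the number of previewed pieces.
\item Run the coin gadget to obtain $b$.
\item $\op{Guess}$ the variable $c$.
\item Evaluate the gates of $F$ in topological order.
\item $\op{Test}$ that $\mathit{ok}=1$.
\item Copy $s'$ to $s$, using gate gadgets that ignore their second argument.
\end{enumerate}
The round program begins and ends with bound $N$.
Hence, by~\eqref{eq:word}, repeating it forever produces a sequence $vvv\cdots$, and $v$ contains exactly one $\coin$.
The board and the word $v$ can be constructed in polynomial time.
For Periodic Tetris we omit part~2.

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bounds are Lemma~\ref{lem:upper}.
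For One-Coin Tetris, take an instance of Circuit Game from Lemma~\ref{lem:circuit}(a).

Suppose the player has a winning strategy in the circuit game.
Choosing each $c$ according to this strategy gives an infinite tidy run for every sequence of coin flips.
By Lemma~\ref{lem:complete}, the player survives forever in Tetris.

Now suppose the circuit game is a no-instance, and fix any Tetris strategy.
We may assume that it is deterministic, by conditioning on its own random choices.
Let $b_t$ be the coin flip of round $t$.
Let $c_t$ be the value of the variable $c$ after part~3 of round $t$, read from the board as in Lemma~\ref{lem:sound}; if the play does not define such a value, let $c_t=0$.
Because of part~1, $c_t$ is determined before the next coin flip enters the preview.
So $c_t$ depends only on $b_1,\dots,b_t$, and these values form a strategy for the circuit game.

If the Tetris play lasts forever, Lemma~\ref{lem:sound} gives an infinite run of the program.
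By the properties of the gadgets, each round of this run evaluates $F$ correctly on $(s,b_t,c_t)$ and finds $\mathit{ok}=1$.
Thus the circuit game also lasts forever, an event of probability $0$.

The same argument with Lemma~\ref{lem:circuit}(b) shows that Periodic Tetris is PSPACE-hard.
\end{proof}

\section{Taller Boards}\label{sec:tall}

\begin{theorem}\label{thm:tall}
Theorem~\ref{thm:two} holds for boards with exactly $h$ rows, for every fixed $h\geq 2$.
\end{theorem}

Let $h\geq 3$.
Lengthen the right zone so that $n\geq 10(N+1)$; then $\beta_j\leq n/10$ for all $j$.
Put the two-row construction in the top two rows, which we call the \defn{window}.
In the row just below the window, the \defn{floor}, fill exactly the even columns.
In all lower rows, fill exactly the odd columns.

Every hard drop in Lemma~\ref{lem:complete} still works.
Indeed, each piece either has two adjacent cells in the lower row of the window, one of which rests on the floor, or it rests on a stone.

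It remains to show that the player gains nothing from the holes in the floor.
No two empty cells below the window are side by side, and there is no empty cell directly below a hole of the floor.
So, as long as the floor has not been cleared, a piece of one of our five types either lies in the window or \defn{dips}, meaning that it has exactly one cell in the floor and the rest in the window.
The following lemma completes the proof of Theorem~\ref{thm:tall}, because it shows that Lemma~\ref{lem:sound} applies to every endless play.

\begin{lemma}
In a play that lasts forever, no piece dips.
\end{lemma}
\begin{proof}
Define the \defn{charge} of a set of cells as its number of cells in odd columns minus its number in even columns.
A full row has charge $1$, and the initial rows of the window have charge $0$.
A piece contributes to the rows of the window as follows.
\begin{itemize}
\item An $\pO$ cannot dip. An $\pO$, $\pS$, or $\pZ$ that does not dip contributes $0$ to both rows.
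\item A dipping $\pS$ or $\pZ$ stands upright with its lowest cell in an odd column. It contributes $0$ to the lower row and $-1$ to the upper row.
\item A $\pJ$ or $\pL$ that does not dip contributes $\pm1$ to each row.
\item A dipping $\pJ$ or $\pL$ contributes $1$ to the lower row and $0$ to the upper row.
\end{itemize}

Suppose the first dip is by a piece of step $j$, and consider the moment before $P_{j+2}$ is placed.
Only pieces of steps $j$ and $j+1$ other than $\pO$ can have dipped, so there have been at most $n/5+2$ dips.
The floor has $n+1$ holes, so it has not been cleared.
If fewer than $2(j+1)$ rows had been cleared, then by~\eqref{eq:cells} the window would contain at least
\[
w+4n-2-n/5-(n/5+2)>2w
\]
cells, which is impossible.

So at least $2(j+1)$ rows have been cleared, each with charge $1$.
The only positive contributions come from $P_1,\dots,P_{j+1}$, and total at most $2(j+1)$.
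It follows that none of these pieces dipped, that every row they met has been cleared, and that no cleared row received a negative contribution.

The first dip was therefore by an $\pS$ or $\pZ$, and the row to which it contributed $-1$ has not been cleared.
But then this row was in the window when $P_{j+1}$ was placed, and $P_{j+1}$ met both rows of the window.
So the row has been cleared, a contradiction.
\end{proof}

\section{Empty Boards and Clearing}\label{sec:empty}

\begin{theorem}\label{thm:empty}
Theorem~\ref{thm:two} holds when the two-row board starts empty and the piece sequence has the form $uvvv\cdots$, for a given finite word $u$ without coin flips.
\end{theorem}
\begin{proof}
Let the right zone have exactly four lanes, so that $n=8m+6$.
We give a program that starts with no stones, has a tidy run, and ends every run in the initial configuration of Section~\ref{sec:two}.
Its pieces form the word $u$.

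Begin with the steps $(\pJ,j,\text{empty word})$ for $j=1,\dots,n-1$, followed by
\[
(\pJ,\,n,\,\pZ^{n}),\qquad(\pJ,\,n-1,\,\pS^{n-1}).
\]
A $\pJ$ puts a stone left of the head only when the tape is empty, so $\ell\leq1$ before the jump $\pZ^n$.
This jump is therefore possible only if all $n$ lanes are occupied and the head is home.
The player can achieve that by adding stones from right to left.
The last step must then remove the stone in lane $n$ and return the head home.

With $M$ stones on the tape and the head home, consider the steps
\[
(\pL,\,M-1,\,\pZ^{i-2}),\qquad(\pL,\,M-2,\,\pS^{i-2}),
\]
where $i\leq M$ and $i-2>M-i$.
The bounds force both edits to be removals, and the stone counts force the first jump to go right and the second to go left.
So these steps remove stones $1$ and $i$, and return home.

Use them $m+1$ times: once to free lane $n-1$, and once in each register to free the lane that gives it the desired value.
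Each time, $i-2\geq 4m>3m+4\geq M-i$, as required.
The left zone loses its first $m+1$ stones and keeps the other $4m$.
This is the required configuration, and the rest of the proof is unchanged.
\end{proof}

\begin{theorem}\label{thm:clear}
Given an empty two-row board, words $u,v,u'$, and an integer $t$ in binary, it is PSPACE-complete to decide whether the player can clear the board with the sequence $uv^tu'$.
The same holds for surviving this sequence.
\end{theorem}
\begin{proof}
Guessing the placements one at a time takes polynomial space, so both problems are in PSPACE.

For hardness, take a circuit game from Lemma~\ref{lem:circuit}(b), let $u$ and $v$ be as in Theorem~\ref{thm:empty}, and let $t=2^q$.
Let $u'$ consist of the pieces for the steps $(\pL,j,\text{empty word})$ with $j=N-1,N-2,\dots,0$.

In a yes-instance, the player completes $t$ rounds and then uses $u'$ to remove the stones one by one.
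By the proof of Lemma~\ref{lem:complete}, the last piece leaves the board empty.
Conversely, $u'$ covers more than two steps, so by Lemma~\ref{lem:sound} a player who survives the sequence has completed $t$ rounds with $\mathit{ok}=1$.
This is impossible in a no-instance.
\end{proof}

\section{Open Problems}

Our boards have fixed height and growing odd width.
Is Periodic Tetris PSPACE-complete for some fixed width, in particular for width $10$?
Can the board start empty when $h\geq3$?
The initial floor in Section~\ref{sec:tall} is essential to our argument, and we do not know how to force the player to build it.

Our periods grow with the instance.
Is there one fixed word $v$ for which Periodic Tetris is PSPACE-complete?
The case $|v|=1$ is the survival version of the question asked in~\cite{MIT26}, and we do not settle it.

Finally, Lemma~\ref{lem:sound} relies on exact timing and on the rule that no part of a piece may lock above the board.
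Do the results survive a hold feature, or the modern rule under which the player loses only when an entire piece locks above the board?

\end{document}
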